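\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\piC}{\pi^{C_2}}
\newcommand{\piR}{\pi^{\R}}
\newcommand{\picl}{\pi^{\cl}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ext}{Ext}

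\begin{document}

\title{The interesting region of the $C_2$-equivariant stable stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillou and Isaksen computed the $2$-primary groups $\piC_{s,c}$ for
$s\le 25$ and $-1\le c\le 7$, and so reduced the $C_2$-equivariant stable
stems to $\R$-motivic computations through stem $20$. We carry out such a
reduction in every stem. If $1\le c\le 7$ and $s\ge 25$, or if $c\ge 1$ and
$s\ge 6(c+6)^2$, we show that $\piC_{s,c}$ is obtained from one $\R$-motivic
group of the same stem by cancelling two classical summands. The main step
is an upper bound for Mahowald invariants. For a class of stem $n>0$ and
Adams filtration $f$, the invariant has stem at most $2n+2^{f-1}$, and also
less than $\frac52(n+5)^2$. This proves the Bredon--L\"offler conjecture
for all but finitely many classes in each Adams filtration.
\end{abstract}

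\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The homotopy groups of the $C_2$-equivariant sphere spectrum are indexed by
virtual representations. We write $\piC_{s,c}$ for the $2$-completed group
indexed by $c+(s-c)\sigma$, where $\sigma$ is the sign representation. The
integer $s$ is the stem, and $c$ is the coweight.

Two general theorems express many of these groups in terms of the
$\R$-motivic stable stems $\piR_{*,*}$. If $c\ge -1$ and $s\le 2c+4$, then
Betti realization is an isomorphism \cite{BGI}. If $c\le -2$, then
periodicity \cite{B,L} identifies $\piC_{s,c}$ with the $\rho$-power torsion
in an $\R$-motivic group of the same stem. The remaining degrees form the
wedge
\[
-1\le c\le \frac{s-5}{2},
\]
which Guillou and Isaksen call the interesting region \cite{GI}. They
computed the groups with $s\le 25$ and $-1\le c\le 7$. It follows from their
work that $\R$-motivic computations and periodicity suffice to determine all
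of the equivariant groups through stem $20$.

This article removes the restriction on the stem. Our first result applies
throughout the interesting region. Let $\varphi(k)$ count the integers
$0<j\le k$ that are congruent to $0$, $1$, $2$ or $4$ modulo $8$, and let
$C\rho^m$ be the cofiber of $\rho^m\colon S^{-m,0}\to S^{0,0}$.

\begin{thm}\label{thm:three-cell}
Let $m\ge 2$, and let $L$ be a positive multiple of $2^{\varphi(m-1)}$.
There is a class $\vartheta$ in $\piR_{0,L}(C\rho^m)$ that maps to a
generator of $\piR_{0,L}(C\rho)\cong\Z_2$. Let $V$ be the $\R$-motivic
cofiber of any such class. Then
\[
\piC_{s,c}\cong \piR_{s+1-m,\;c+1+L}(V)
\]
for all $s\le m-2$ and all $c\ge -1$, compatibly with multiplication by
$\rho$.
\end{thm}

The spectrum $V$ has three cells. They contribute the group $\piR_{s,c+L}$
and two groups in negative stems, which are classical stable stems. Thus no
stem above $s$ is involved. Theorem \ref{thm:three-cell} follows quickly from
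known results, but it leaves connecting homomorphisms and extensions to be
resolved. Our main theorem resolves them in an infinite range.

\begin{thm}\label{thm:split}
Suppose that $1\le c\le 7$ and $s\ge 25$, or that $c\ge 1$ and
$s\ge 6(c+6)^2$. Then every element of $\piC_{s,c}$ is $\rho$-power torsion,
and there are isomorphisms
\begin{align*}
\picl_c(P_{c-s}^\infty)&\cong \piC_{s,c}\oplus\picl_{c+1},\\
\piR_{s,c+L}&\cong \piC_{s,c}\oplus\picl_{c+1}\oplus\picl_{c+L}
\end{align*}
for every positive multiple $L$ of $2^{\varphi(s+1)}$. If $c=0$ and
$s\ge 25$, then $\piC_{s,0}$ is the direct sum of $\Z_2$ and a finite group,
and the isomorphisms hold with that finite group in place of $\piC_{s,0}$.
\end{thm}

Here $P_k^\infty$ is stunted real projective space. The groups in these
formulas are finite, so either formula determines the isomorphism type of
$\piC_{s,c}$. In coweights $0$ through $7$, the theorem starts where the
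computation of \cite{GI} stops and covers every later stem.

The proof requires control of the geometric fixed points homomorphism
$\Phi\colon\piC_{s,n}\to\picl_n$. For a non-zero class $\alpha$ in $\picl_n$,
the stem $|R(\alpha)|$ of the Mahowald invariant is the largest $s$ for which
$\alpha$ lies in the image of $\Phi$ \cite{BG}. It is finite by Lin's theorem
\cite{Lin}, and it is at least $2n$ \cite{B,J}. The Bredon--L\"offler
conjecture, also due to Mahowald and Ravenel, asserts that
$|R(\alpha)|\le 3n$ when $n>0$; see \cite{BG}.

\begin{thm}\label{thm:mahowald}
Let $n\ge 1$, and let $\alpha$ be a non-zero element of $\picl_n$ of Adams
filtration $f$. Then:
\begin{enumerate}
\item $|R(\alpha)|\le 2n+2^{f-1}$.
\item $|R(\alpha)|< 2n+2(f+1)(n+3f+2)$, and consequently
$|R(\alpha)|<\frac52(n+5)^2$.
\end{enumerate}
\end{thm}

Part (1) proves the Bredon--L\"offler conjecture whenever $f\le 1+\log_2 n$.
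It is sharp for $f=1$ and $f=2$, since $R(\eta)=\nu$ and $R(\eta^2)=\nu^2$.
To our knowledge, part (2) is the first polynomial upper bound that holds for
all classes.

\subsection{Related work}

The description of equivariant stems by an exact sequence involving stunted
projective spaces goes back to Bredon and Landweber \cite{B,L}. It underlies
the computations of Araki and Iriye \cite{AI}, and Ma \cite{Ma} studied its
effect on Adams spectral sequences. Mahowald's memoir \cite{Mah} tabulates
homotopy groups of stunted projective spaces in a range. Behrens and Shah
\cite{BS} recovered the equivariant sphere from the $\R$-motivic one as an
inverse limit of telescopes of $\tau$-self maps on $C\rho^m$. Theorem
\ref{thm:three-cell} is a finite version of their result.

Many individual Mahowald invariants are known \cite{MR,Beh07}. Zhang and
Zhang \cite{ZZ} recently treated the classes through stem $26$, with six
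exceptions. Bruner and Greenlees \cite{BG} checked an algebraic analogue of
the Bredon--L\"offler conjecture in a range, and Bruner \cite{Bru} proved a
weakened form of that analogue. Such results about $\Ext$ do not directly
bound the homotopy invariant, because Adams differentials in $P_k^\infty$
intervene; see \cite{MR,Beh06}.

Our proof of Theorem \ref{thm:mahowald}(1) uses the Real Adams--Novikov tower
of Hu and Kriz \cite{HK} and their computation of the coefficients of
$BP\R$. Part (2) makes quantitative a known route to the Segal conjecture.
Nikolaus and Scholze \cite[III.1.7]{NS} reduce to the norm of $H\F$ by a
Postnikov filtration, and Hahn and Wilson \cite{HW} bound the homotopy of
that norm by a descent spectral sequence. Our $\Ext$ computation parallels
theirs, as well as the computations for $BP\R$ in \cite{HK,LSWX}. Norms in
the dual Steenrod algebra are also studied in \cite{Bal}.

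\subsection{Future work}

We do not prove the Bredon--L\"offler conjecture. It would imply that
$\piC_{s,c}$ is the quotient of $\picl_c(P_{c-s}^\infty)$ by $\picl_{c+1}$ as
soon as $c\ge 1$ and $s>3c+2$. Our method loses a linear number of stems for
each Adams filtration, and this makes the final bound quadratic.

We also do not draw new charts. Theorems \ref{thm:three-cell} and
\ref{thm:split} take $\R$-motivic groups, or homotopy groups of projective
spaces, as input. As in the periodicity theorem, the shift $L$ grows
exponentially with the stem.

\subsection{Outline}

Sections \ref{sec:notation} and \ref{sec:background} fix notation and collect
background. Section \ref{sec:three-cell} proves Theorem
\ref{thm:three-cell}. Section \ref{sec:gaps} deduces Theorem
\ref{thm:mahowald}(1) from gaps in the homotopy of $BP\R$. Section
\ref{sec:NH} studies the Adams spectral sequence for the norm of $H\F$, and
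Section \ref{sec:towers} applies it to prove Theorem \ref{thm:mahowald}(2).
Section \ref{sec:split} proves Theorem \ref{thm:split}.

\section{Notation}\label{sec:notation}

Our gradings agree with those of \cite{GI}. The sphere $S^{s,c}$ is
$S^{c+(s-c)\sigma}$, so ordinary suspension has degree $(1,1)$. We index
$\Ext$ groups by stem, Adams filtration and coweight, in that order. The
\emph{excess} of the degree $(s,c)$ is $s-2c$.

\begin{enumerate}
\item $\rho$ in $\piC_{-1,0}$ is the inclusion $S^0\to S^\sigma$, and $\eta$
in $\piC_{1,0}$ is the equivariant Hopf map. They satisfy
$\rho(2+\rho\eta)=0$. In Section \ref{sec:split}, the classical Hopf map is
written $\eta_{\cl}$.
\item $U$ is the underlying spectrum functor, $\Phi$ is geometric fixed
points, and $\Nm$ is the norm from spectra to $C_2$-spectra \cite{HHR}. Recall
that $\Phi\Nm X\simeq X$ and $\Nm S^d\simeq S^{2d,d}$.
\item $H$ is the classical spectrum $H\F$. We write $\bH$ for the equivariant
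spectrum $H\underline{\mathbb{F}}_2$, and $\bB$ for $BP\R$.
\item For a ring spectrum $E$, the fiber of the unit is $\ol E$, and
$\ol E{}^r$ is its $r$th smash power.
\item $\M=\piC_{*,*}\bH$ is $\F[\rho,\tau]\oplus NC$, where $\tau$ has degree
$(0,1)$. The negative cone $NC$ has basis $\frac{\gamma}{\rho^j\tau^k}$, with
$j\ge 0$ and $k\ge 1$, in degree $(j,-1-k)$. Thus $\M$ is $\F$ in excess $0$
and vanishes in excesses $1$, $2$ and $3$.
\item $\cA=\piC_{*,*}(\bH\wedge\bH)$ is the dual Steenrod algebra. It is free
over $\M$ on the monomials $\tau_I\xi^J$, where $\tau_I$ is a product of
distinct elements $\tau_i$ \cite{HK}. The degree of $\xi_i$ is
$(2^{i+1}-2,2^i-1)$, and the degree of $\tau_i$ is $(2^{i+1}-1,2^i)$. Their
excesses are $0$ and $-1$.
\item $\Ext(M)$ means $\Ext_{\cA}(\M,M)$ for a left $\cA$-comodule $M$.
\item $G_{s,c}(Y)$ is $\piC_{s,c}({EC_2}_+\wedge Y)$, and $G_{s,c}$ is
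$G_{s,c}(S^{0,0})$.
\end{enumerate}

Stable stems are completed at $2$. From Section \ref{sec:gaps} onward we work
with $2$-local spectra. This causes no conflict, since the classical and
equivariant stable stems are finitely generated.

\section{Background}\label{sec:background}

\subsection{Isotropy separation}

For a $C_2$-spectrum $Y$, there is a natural exact sequence
\begin{equation}\label{eq:isotropy}
\piC_{s+1,c+1}Y\xrightarrow{\Phi}\picl_{c+1}\Phi Y\xrightarrow{\theta}
G_{s,c}(Y)\to\piC_{s,c}Y\xrightarrow{\Phi}\picl_c\Phi Y.
\end{equation}
Multiplication by $\rho$ maps the sequence for $s$ to the sequence for $s-1$,
and it is the identity on $\picl_*\Phi Y$. The kernel of $\Phi$ is the
$\rho$-power torsion. The sequence also respects multiplication by classical
classes, where $\picl_n$ acts in degree $(n,n)$.

The Adams isomorphism identifies $G_{s,c}$ with $\picl_c(P_{c-s}^\infty)$.
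This group is finite for $s>0$.

\subsection{Realization and $\tau$-periodicity}

We use two results from the literature.

\begin{thm}[\cite{BGI}]\label{thm:BGI}
Realization $\piR_{s,c}\to\piC_{s,c}$ is an isomorphism if $c\ge -1$ and
$s-2c\le 4$.
\end{thm}

\begin{thm}[\cite{B}, {\cite[Proposition 6.1]{L}}]\label{thm:period}
Let $s\ge 0$. If $L$ is a multiple of $2^{\varphi(s+1)}$, then
$G_{s,c}\cong G_{s,c+L}$ for all $c$.
\end{thm}

\begin{cor}\label{cor:motivic}
Let $s\ge 0$ and $c\ge -1$, and let $L$ be a positive multiple of
$2^{\varphi(s+1)}$. Then $\piR_{s,c+L}\cong G_{s,c}\oplus\picl_{c+L}$.
\end{cor}

\begin{proof}
We have $L\ge s+2$, so $s\le c+L$. For $a\le b$, the map
$\Phi\colon\piC_{a,b}\to\picl_b$ has the section
$\alpha\mapsto\rho^{b-a}\alpha$. Hence \eqref{eq:isotropy} gives
$\piC_{s,c+L}\cong G_{s,c+L}\oplus\picl_{c+L}$. Now apply Theorems
\ref{thm:BGI} and \ref{thm:period}.
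\end{proof}

\subsection{Truncated Adams resolutions}

Fix a minimal Adams resolution $S^0=S_0\leftarrow S_1\leftarrow\cdots$ of the
classical sphere. Each $S_i/S_{i+1}$ is a connective wedge of suspensions of
$H$ of finite type. There is a map $\ol H{}^r\to S_r$ over $S^0$. The maps
from $\picl_n$ to $\picl_n(S^0/\ol H{}^r)$ and to $\picl_n(S^0/S_r)$ have the
same kernel, namely the classes of Adams filtration at least $r$.

Adams's vanishing theorem \cite{Ad} says that the classical $E_2$-page is
zero in stem $n\ge 1$ and filtration greater than $(n+3)/2$.

\begin{lem}\label{lem:minimal}
Let $n\ge 1$. Suppose that the classical Adams $E_\infty$-page vanishes in
stem $n$ and filtrations at least $r$. Suppose also that no non-zero
differential from stem $n$ has its target in filtration at least $r$. Then
$\picl_n\to\picl_n(S^0/S_r)$ is an isomorphism. In particular,
$\picl_n\to\picl_n(S^0/\ol H{}^r)$ is split injective.
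\end{lem}

\begin{proof}
The group $\picl_n(S^0/S_r)$ is computed by the part of the Adams spectral
sequence in filtrations below $r$. Since the resolution is minimal, $d_1$ is
zero. The hypotheses therefore imply that the truncated and untruncated
$E_\infty$-pages agree in stem $n$. For the last claim, use the map
$S^0/\ol H{}^r\to S^0/S_r$.
\end{proof}

\section{A three-cell model}\label{sec:three-cell}

In this section, motivic and equivariant spectra are $2$-complete, and we use
the completed realization functor of \cite{BS}.

\begin{proof}[Proof of Theorem \ref{thm:three-cell}]
Note that $L\ge m$. In both categories there is an exact sequence
\[
\pi_{a+m,b}\to\pi_{a,b}\to\pi_{a,b}(C\rho^m)\to
\pi_{a+m-1,b-1}\to\pi_{a-1,b-1}.
\]
Theorem \ref{thm:BGI} and the five lemma show that
\begin{equation}\label{eq:Crho}
\piR_{a,b}(C\rho^m)\cong\piC_{a,b}(C\rho^m)
\quad\text{if $b\ge 0$ and $a+m\le 2b+3$.}
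\end{equation}
This also holds for $m=1$.

Equivariantly, $C\rho^m$ is the ring spectrum $F(S(m\sigma)_+,S^{0,0})$, and
its unit is the inclusion of the cell $S^{0,0}$. The map
$C\rho^m\to C\rho$ is restriction to $S(\sigma)=C_2$. In particular,
$\piC_{0,L}(C\rho)$ is $\picl_0=\Z_2$.

The choice of $L$ makes $\R^L$ a module over the Clifford algebra on $m-1$
generators. Clifford multiplication gives an isomorphism
\[
S(m\sigma)\times\R^L\cong S(m\sigma)\times L\sigma,
\qquad (v,x)\mapsto(v,v\cdot x),
\]
of equivariant vector bundles. The resulting map
$S(m\sigma)_+\wedge S^L\to S^{L\sigma}$ is an element of
$\piC_{0,L}(C\rho^m)$ whose image in $\piC_{0,L}(C\rho)$ is $\pm1$. By
\eqref{eq:Crho}, it lifts to the required $\R$-motivic class.

Now let $\vartheta$ be any class as in the statement. Its underlying class
lies in the stable cohomotopy ring of the connected space $S^{m-1}$ and
restricts to a unit at a point. Hence it is a unit. It follows that
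multiplication by $\vartheta$ is an underlying equivalence
$\Sigma^{0,L}C\rho^m\to C\rho^m$. Both spectra are built from finitely many
free cells, so it is an equivariant equivalence. It carries the suspended
unit to $\vartheta$. The cofiber of the unit is $S^{1-m,1}$, so $V$ realizes
to $S^{1-m,1+L}$.

Put $(a,b)=(s+1-m,c+1+L)$. We have shown that $\piC_{a,b}(V)$ is
$\piC_{s,c}$. Consider the exact sequence
\[
\pi_{s+1-m,c+1}\to\pi_{a,b}(C\rho^m)\to\pi_{a,b}(V)\to
\pi_{s-m,c}\to\pi_{a-1,b-1}(C\rho^m).
\]
The first and fourth groups have negative stem and coweight at least $-1$, so
Theorem \ref{thm:BGI} applies to them. Since $s+2\le m\le L$ and $c\ge -1$,
the isomorphism \eqref{eq:Crho} applies to the second and fifth. By the five
lemma, realization is an isomorphism on $\pi_{a,b}(V)$. All of these
identifications commute with $\rho$.
\end{proof}

\section{Gaps in the homotopy of $BP\R$}\label{sec:gaps}

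We recall three facts from \cite{HK}. First, $\bB$ is a ring spectrum with
$\Phi\bB\simeq H$. Second, $\bB\wedge\bB$ is a wedge of suspensions
$\Sigma^{2t,t}\bB$. Third, $\piC_{*,*}\bB$ is spanned over $\Z_{(2)}$ by the
powers of $\rho$ and by classes
\begin{equation}\label{eq:HK}
\rho^j\tau^k\bar v_a\bar v_{n_1}\cdots\bar v_{n_i},
\qquad n_t\ge a\ge 0,\quad 2^{a+1}\mid k,\quad 0\le j\le 2^{a+1}-2
\end{equation}
\cite[Theorem 4.11]{HK}. Here $i\ge 0$, the integer $k$ may be negative, and
$\bar v_n$ has degree $(2^{n+1}-2,2^n-1)$.

\begin{defn}
A \emph{gap} is one of the numbers $1,2,3,5,9,17,\ldots$, that is, $1$ or a
number $2^i+1$ with $i\ge 0$.
\end{defn}

\begin{lem}\label{lem:gaps}
The group $\piC_{s,c}\bB$ is zero if $s-2c$ is a gap. It is also zero if
$(s,c)=(25,6)$.
\end{lem}

\begin{proof}
Powers of $\rho$ have excess at most $0$. The class \eqref{eq:HK} has excess
$e=-j-2k$. If $e>0$, then $k=-2^{a+1}u$ with $u\ge 1$, and
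\[
(2u-1)2^{a+1}<e-1<2u\cdot 2^{a+1}.
\]
Thus $e-1$ is greater than $2^{a+1}$ and is not divisible by $2^{a+1}$. It is
neither zero nor a power of $2$.

In degree $(25,6)$ we have $e=13$. The inequalities force $a=2$ and $u=1$, so
$k=-8$. Comparing coweights gives $\sum_t(2^{n_t}-1)=11$. This is impossible,
because $11$ is not a sum of copies of $3$ and $7$.
\end{proof}

Let $Y_f$ be the cofiber $S^{0,0}/\ol\bB{}^{f+1}$. Then $\Phi Y_f$ is
$S^0/\ol H{}^{f+1}$.

\begin{prop}\label{prop:gaps}
Let $g_0>g_1>\cdots>g_f$ be gaps. For every $c$, multiplication by
$\rho^{g_0-g_f-f}$ is the zero map
\[
\piC_{2c+g_0,\,c}\,Y_f\to\piC_{2c+g_f+f,\,c}\,Y_f.
\]
\end{prop}

\begin{proof}
Filter $Y_f$ by the spectra $\ol\bB{}^i/\ol\bB{}^{f+1}$. The $i$th layer is
$\bB\wedge\ol\bB{}^i$. It is a retract of $\Sigma^{-i,-i}\bB^{\wedge(i+1)}$,
which is a wedge of spectra $\Sigma^{2t-i,t-i}\bB$. The degree $(2t-i,t-i)$
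has excess $i$. By Lemma \ref{lem:gaps}, the $i$th layer has no homotopy in
degree $(s_i,c)$, where $s_i=2c+g_i+i$.

We have $s_0\ge s_1\ge\cdots\ge s_f$. A class in stem $s_i$ that lifts to
stage $i$ also lifts to stage $i+1$, and multiplication by a power of $\rho$
then moves it to stem $s_{i+1}$. Starting in stem $s_0$, we reach a class in
stem $s_f$ that lifts to stage $f+1$. That stage is trivial.
\end{proof}

\begin{cor}\label{cor:gaps}
If $f\ge 1$ and $s>2c+2^{f-1}$, then
$\Phi\colon\piC_{s,c}Y_f\to\picl_c\Phi Y_f$ is zero.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:gaps} to the $f+1$ smallest gaps. The largest of
them is $2^{f-1}+1$. Thus every class in $\piC_{s,c}Y_f$ is $\rho$-power
torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mahowald}(1)]
Since $n\ge 1$, we have $f\ge 1$. The image of $\alpha$ in
$\picl_n\Phi Y_f$ is non-zero. If $\alpha=\Phi\beta$ with $\beta$ in
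$\piC_{s,n}$, then Corollary \ref{cor:gaps} forces $s\le 2n+2^{f-1}$.
\end{proof}

\section{The negative cone and the norm of $H\F$}\label{sec:NH}

The gaps become sparse, which is why the bound just proved is exponential in
$f$. To obtain a polynomial bound, we will replace the sphere by the norm of
a Postnikov truncation. Its layers are suspensions of $\Nm H$, and only
coweights at least $-1$ of $\Nm H$ will matter. In those coweights we find
vanishing degrees that recur periodically.

\subsection{An $\Ext$ computation}

Let $\cE=\cA/(\xi_1,\xi_2,\ldots)$. This Hopf algebroid is free over $\M$ on
the monomials $\tau_I$. Each $\tau_i$ is primitive, and
$\tau_i^2=\rho\tau_{i+1}$. The subcomodule $\M[\xi]=\M[\xi_1,\xi_2,\ldots]$
of $\cA$ is the homology of $\bB$, and it equals $\cA\,\square_{\cE}\,\M$.
Change of rings gives
\[
\Ext(\M[\xi])\cong\Ext_{\cE}(\M,\M);
\]
see \cite[Section 6]{HK} and \cite{LSWX}. Let $v_n$ be the class of
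$[\tau_n]$. It has degree $(2^{n+1}-2,1,2^n-1)$.

\begin{lem}\label{lem:basis}
In degrees with $s>2c$, the group $\Ext^{s,i,c}(\M[\xi])$ has a basis
represented by the monomials
\[
\frac{\gamma}{\rho^j\tau^k}\,v_{n_1}\cdots v_{n_i}
\]
of that degree for which $j\le 2^{a+1}-2$ and every $n_t\ge a$. Here $2^a$ is
the largest power of $2$ dividing $k$.
\end{lem}

\begin{proof}
Filter the cobar complex of $\cE$ by powers of $\rho$. The resulting
Bockstein spectral sequence has $E_1$-page $\M[v_0,v_1,\ldots]$. It splits
into summands associated to $\F[\rho,\tau]$ and to $NC$, as in
\cite[Sections 2 and 3]{GHIR}. The first summand lies in degrees with
$s\le 2c$, so we consider only the second.

The right unit on $NC$ is \cite[(2-3)]{GHIR}
\[
\eta_R\Bigl(\frac{\gamma}{\rho^j\tau^k}\Bigr)=
\frac{\gamma}{\rho^j\tau^k}\Bigl(1+\frac{\rho\tau_0}{\tau}\Bigr)^{-k}.
\]
In $\cE$ we have $(\rho\tau_0)^{2^a}=\rho^{2^{a+1}-1}\tau_a$, and each
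$[\tau_n]$ is a cocycle. Let $v$ be any monomial in the elements $v_n$. If
$j\le 2^{a+1}-2$, then $\frac{\gamma}{\rho^j\tau^k}v$ is represented by a
cocycle. Otherwise it survives to $E_{2^{a+1}-1}$, and
\[
d_{2^{a+1}-1}\Bigl(\frac{\gamma}{\rho^j\tau^k}\,v\Bigr)=
\frac{\gamma}{\rho^{\,j-2^{a+1}+1}\,\tau^{k+2^a}}\,v_a\,v.
\]

Call a monomial a source if $j\ge 2^{a+1}-1$ and every $n_t\ge a$. Call it a
target if some $n_t<a$. The displayed formula defines a bijection from
sources to targets. Indeed, if $b$ is the smallest index in a target, then
its unique source is obtained by deleting one factor $v_b$, replacing $k$ by
$k-2^b$, and replacing $j$ by $j+2^{b+1}-1$. Induction on the page now shows
that each source cancels its target and that the other monomials survive.
These are the monomials in the statement.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $c\ge -1$ and $s>2c$. Let $q$ be a power of $2$ such that $c+i+1<2q$. If
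$2q$ divides $s+2i+1$, then $\Ext^{s,i,c}(\M[\xi])$ is zero.
\end{prop}

\begin{proof}
The degree of a monomial in Lemma \ref{lem:basis} satisfies
\[
c+i+1=\sum_t 2^{n_t}-k,
\qquad
s+2i+1=j+1+\sum_t 2^{n_t+1}.
\]
The first number is divisible by $2^a$. It is non-negative, and it could
vanish only if $c=-1$ and $i=0$, which would force $k=0$. Hence
$2^a\le c+i+1<2q$, so $2^{a+1}$ divides $2q$.

The second number is congruent to $j+1$ modulo $2^{a+1}$, and
$0<j+1<2^{a+1}$. Therefore it is not divisible by $2q$.
\end{proof}

\subsection{Comparison with $\Nm H$}

Write $M$ for the comodule $\bH_{*,*}(\Nm H)$.

\begin{lem}\label{lem:factor}
Multiplication by $\rho^2$ on $M$ factors as a composite
$M\to\M[\xi]\to M$ of comodule maps, each of degree $(-1,0)$.
\end{lem}

\begin{proof}
Since $\bH$ is a commutative ring $C_2$-spectrum, there is a ring map
$\mu\colon\Nm H\to\bH$ whose underlying map is the multiplication of $H$. Let
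$b$ range over the monomial basis of the classical dual Steenrod algebra.
These classes give a map $W=\bigvee_b S^{|b|}\to H\wedge H$. Consider
\[
\Nm W\to\Nm H\wedge\Nm H\xrightarrow{\mu\wedge 1}\bH\wedge\Nm H,
\]
and extend it to an $\bH$-module map $\bH\wedge\Nm W\to\bH\wedge\Nm H$. On
underlying spectra, this is the K\"unneth equivalence. On geometric fixed
points, it is the base change of $H\wedge W\simeq H\wedge H$ along
$\Phi\mu$. So it is an equivalence.

The spectrum $\Nm W$ is the wedge of the spheres $S^{2|b|,|b|}$ and an
induced spectrum. Hence $M=F\oplus F'$ as an $\M$-module, where $F$ is free
on classes $\Nm b$ of excess $0$, and $\rho F'=0$. In particular, the
subcomodule $\rho M$ equals $\rho F$.

We claim that $\mu_*\colon M\to\cA$ takes $\rho M$ into $\M[\xi]$. Let
$g\colon M\to\cE$ be $\mu_*$ followed by the projection. Let
$Q_i\colon\cE\to\M$ extract the coefficient of the basis element $\tau_i$.
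The element $Q_i\,g(\Nm b)$ of $\M$ has excess $1$, so it is zero. Thus
$Q_i\,g$ vanishes on $\rho M$.

Take $z$ in $\rho M$ and write $g(z)=\sum_I m_I\tau_I$. Since $\rho M$ is a
subcomodule and the elements $\tau_i$ are primitive,
\[
0=(1\otimes Q_i)\Delta g(z)=\sum_{I\ni i}m_I\,\tau_{I\setminus\{i\}}
\]
for every $i$. So $m_I=0$ for all non-empty $I$. This means that
$g(\rho M)\subseteq\M$. Using again that $\rho M$ is a subcomodule, we find
that $\mu_*(\rho M)$ lies in $\cA\,\square_{\cE}\,\M=\M[\xi]$, as claimed.

Write $\mu_*(\Nm b)=p_b+\epsilon_b$, where $\epsilon_b$ collects the terms
$\tau_I\xi^J$ with $I$ non-empty. By the claim, $\rho\epsilon_b=0$. So the
coefficients of $\epsilon_b$ lie in $NC$, and $U\epsilon_b=0$. The element
$p_b$ has excess $0$, so it lies in $\F[\xi]$. We have
$Up_b=U\mu_*(\Nm b)=b^2$. Now $U$ maps $\F[\xi]$ isomorphically onto the
squares in the classical dual Steenrod algebra. Hence the elements $p_b$ form
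a basis of $\F[\xi]$.

It follows that $\mu_*$ restricts to a comodule isomorphism
$\rho M\cong\rho\,\M[\xi]$. The required maps are $z\mapsto\mu_*(\rho z)$ and
$p\mapsto\mu_*^{-1}(\rho p)$.
\end{proof}

Let $T_\ell$ be the cofiber $S^{0,0}/\ol\bH{}^{\ell}$. In the next result and
in Section \ref{sec:towers}, a map that lowers both the stem and the index
$\ell$ is multiplication by a power of $\rho$ followed by the projection.

\begin{prop}\label{prop:layer}
Let $n\ge 0$ and $\ell\ge 1$. If $-1\le c\le n$ and $s\ge 2c$, then the map
\[
\piC_{s+2n+4\ell-1,\,c}(\Nm H\wedge T_{\ell+1})\to
\piC_{s,c}(\Nm H\wedge T_\ell)
\]
is zero.
\end{prop}

\begin{proof}
Let $q$ be the largest power of $2$ that is at most $n+\ell$. Choose a
multiple $P$ of $2q$ with
\[
s+2\ell\le P\le s+2\ell+2q-1\le s+2n+4\ell-1.
\]
For $0\le i<\ell$, we have $P-2i-1>2c$ and $c+i+1<2q$. By Proposition
\ref{prop:vanish}, $\Ext(\M[\xi])$ vanishes in degree $(P-2i-1,i,c)$. Lemma
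\ref{lem:factor} then shows that
\begin{equation}\label{eq:rho2}
\rho^2\cdot\Ext^{P-2i,\,i,\,c}(M)=0.
\end{equation}

Filter $\Nm H\wedge T_{\ell+1}$ by the spectra
$Z_i=\Nm H\wedge(\ol\bH{}^i/\ol\bH{}^{\ell+1})$. Suppose that $i<\ell$ and
that $z$ in $\piC_{P-2i,c}Z_0$ lifts to $Z_i$. The image of a lift in the
$i$th layer is a $d_1$-cycle in the Adams $E_1$-page of $\Nm H$, because
$i+1\le\ell$. The homology of this page is $\Ext(M)$. By \eqref{eq:rho2},
$\rho^2$ times the cycle equals $d_1(y)$ for some $y$ in the previous layer,
with $y=0$ if $i=0$.

The connecting map takes $y$ to a class in the homotopy of $Z_i$ that maps to
zero in $Z_0$. Subtracting this class gives a lift of $\rho^2z$ that vanishes
in the $i$th layer. Thus $\rho^2z$ lifts to $Z_{i+1}$.

By induction, $\rho^{2\ell}$ times any class in stem $P$ lifts to $Z_\ell$.
Such a class maps to zero in $\Nm H\wedge T_\ell$. The proposition follows
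because $P-2\ell\ge s$.
\end{proof}

\section{Norms of truncated Adams towers}\label{sec:towers}

\begin{defn}
Fix $n\ge 1$. A spectrum has \emph{length $0$} if it is trivial. It has
\emph{length $r$} if it is the middle term of a cofiber sequence
$X'\to X\to K$, where $X'$ has length $r-1$ and $K$ is a finite wedge of
spectra $\Sigma^dH$ with $0\le d\le n$.
\end{defn}

\begin{lem}\label{lem:length}
The Postnikov truncation $\tau_{\le n}(S^0/S_r)$ has length $r$.
\end{lem}

\begin{proof}
It suffices to identify the fiber $K$ of
$\tau_{\le n}(S^0/S_{i+1})\to\tau_{\le n}(S^0/S_i)$ for $0\le i<r$. The
natural map $S_i/S_{i+1}\to K$ is an isomorphism on homotopy groups below
degree $n$ and is surjective in degree $n$. Moreover, $K$ has no homotopy
above degree $n$. Hence a finite wedge summand of $S_i/S_{i+1}$ maps to $K$
by an equivalence.
\end{proof}

\begin{lem}\label{lem:retract}
If $X$ has length $r$, then the natural map
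$X\to\Phi(\Nm X\wedge T_r)\simeq X\wedge\Phi T_r$ is split injective.
\end{lem}

\begin{proof}
Put $E=\Phi\bH$. This ring spectrum is connective with $\pi_0E=\F$, so it has
a unital map to $H$. Therefore $K\to E\wedge K$ splits for every $H$-module
$K$, and $\ol E\wedge K\to K$ is null.

For a cofiber sequence $X'\to X\to K$ as in the definition, it follows that
$\ol E\wedge X\to X$ lifts to $X'$. By induction, $\ol E{}^r\wedge X\to X$ is
null. Its cofiber is $X\wedge\Phi T_r$.
\end{proof}

\begin{prop}\label{prop:tower}
Let $X$ have length $r$, let $\ell\ge 1$, and put
\[
D(\ell,r)=2r(n+2\ell+r-1).
\]
If $c$ equals $n$ or $n-1$, and if $s\ge 2c$, then the map
\[
\piC_{s+D(\ell,r),\,c}(\Nm X\wedge T_{\ell+r})\to
\piC_{s,c}(\Nm X\wedge T_\ell)
\]
is zero.
\end{prop}

\begin{proof}
Use induction on $r$. The case $r=0$ is trivial. Choose $X'\to X\to K$ as in
the definition. The standard filtration of the norm of an extension gives
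cofiber sequences
\[
Z\to\Nm X\to\Nm K,
\qquad
\Nm X'\to Z\to{C_2}_+\wedge X'\wedge K.
\]
Put $\ell'=\ell+r-1$.

The spectrum $\Nm K$ is a wedge of an induced spectrum and of spectra
$\Sigma^{2d,d}\Nm H$ with $0\le d\le n$. Multiplication by $\rho$ is zero on
induced spectra. For the other summands we have $-1\le c-d\le n$, and the
suspension does not change the excess. So Proposition \ref{prop:layer}
applies to them.

Start with a class in the homotopy of $\Nm X\wedge T_{\ell'+1}$. After
multiplication by $\rho^{2n+4\ell'-1}$ and projection to $T_{\ell'}$, it
vanishes in $\Nm K\wedge T_{\ell'}$, and so it lifts to $Z\wedge T_{\ell'}$.
After one more multiplication by $\rho$, it lifts to
$\Nm X'\wedge T_{\ell'}$. The inductive hypothesis finishes the proof, since
$D(\ell,r)=D(\ell,r-1)+2n+4\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mahowald}(2)]
Put $r=f+1$ and $X=\tau_{\le n}(S^0/S_r)$. The image of $\alpha$ in
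$\picl_nX$ is non-zero. By Lemmas \ref{lem:length} and \ref{lem:retract}, its
image in $\picl_n\Phi(\Nm X\wedge T_r)$ is also non-zero.

Suppose that $\alpha=\Phi\beta$, where $\beta$ is in $\piC_{s,n}$ and
$s\ge 2n+D(r,r)$. Map $\beta$ along
\[
S^{0,0}=\Nm S^0\to\Nm X\wedge T_{2r}\to\Nm X\wedge T_r.
\]
Its image is $\rho$-power torsion by Proposition \ref{prop:tower}, so the
image of $\alpha$ is zero. This contradiction shows that
\[
|R(\alpha)|<2n+D(r,r)=2n+2(f+1)(n+3f+2).
\]
Finally, $f\le(n+3)/2$ by Adams's vanishing theorem. The right side is
therefore at most $\frac12(5n^2+42n+65)$, which is less than
$\frac52(n+5)^2$.
\end{proof}

\section{Splitting the isotropy separation sequence}\label{sec:split}

\begin{thm}\label{thm:theta}
The map $\theta\colon\picl_{c+1}\to G_{s,c}$ is split injective in the ranges
listed in Table \ref{tab:split}.
\end{thm}

\begin{table}[ht]
\caption{Ranges in which $\theta$ splits}\label{tab:split}
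\begin{tabular}{llll}
\toprule
coweight & $\picl_{c+1}$ & stems & proof\\
\midrule
$c=0,1$ & $\Z/2$ & $s\ge 2c+17$ & Lemma \ref{lem:low}\\
$c=2$ & $\Z/8$ & $s\ge 21$ & Lemma \ref{lem:low}\\
$c=3,4$ & $0$ & all $s$ & trivial\\
$c=5$ & $\Z/2$ & $s\ge 19$ & Lemma \ref{lem:low}\\
$c=6$ & $\Z/16$ & $s\ge 25$ & Lemma \ref{lem:six}\\
$c=7$ & $(\Z/2)^2$ & $s\ge 25$ & Lemma \ref{lem:seven}\\
$c\ge 1$ & & $s\ge 6(c+6)^2$ & Lemma \ref{lem:general}\\
\bottomrule
\end{tabular}
\end{table}

The last column of the table locates the proof of each row. Since
$\rho\theta=\theta$, a splitting in one stem gives a splitting in all larger
stems. For the classical Adams spectral sequence through stem $9$, in which
there are no differentials, we refer to \cite[Chapter 3]{Rav}.

\subsection{A criterion for splitting}

\begin{lem}\label{lem:criterion}
Let $S^{0,0}\to Y\to Y'$ be maps of $C_2$-spectra. Let $n=c+1$ and
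$s\ge s_0$. Suppose that:
\begin{enumerate}
\item the composite
$\piC_{s,c}\xrightarrow{\rho^{s-s_0}}\piC_{s_0,c}\to\piC_{s_0,c}Y$ is zero;
\item the composite
$\piC_{s_0+1,n}Y\xrightarrow{\Phi}\picl_n\Phi Y\to\picl_n\Phi Y'$ is zero;
\item the map $\picl_n\to\picl_n\Phi Y'$ is split injective.
\end{enumerate}
Then $\theta\colon\picl_n\to G_{s,c}$ is split injective.
\end{lem}

\begin{proof}
Take $x$ in $G_{s,c}$. By (1) and \eqref{eq:isotropy}, the image of
$\rho^{s-s_0}x$ in $G_{s_0,c}(Y)$ is $\theta(y)$ for some $y$ in
$\picl_n\Phi Y$. By (2), the image of $y$ in $\picl_n\Phi Y'$ depends only on
$x$. This defines a homomorphism $G_{s,c}\to\picl_n\Phi Y'$. Its composite
with $\theta$ is the map in (3).
\end{proof}

\begin{lem}\label{lem:general}
The map $\theta$ splits if $c\ge 1$ and $s\ge 6(c+6)^2$.
\end{lem}

\begin{proof}
Put $n=c+1$ and $r=\lfloor(n+5)/2\rfloor$, and let
$X=\tau_{\le n}(S^0/S_r)$. The classical Adams $E_2$-page vanishes in stems
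$n$ and $n-1$ in filtrations at least $r$. So $\picl_n\to\picl_nX$ is an
isomorphism by Lemma \ref{lem:minimal}.

Apply Lemma \ref{lem:criterion} with
\[
Y=\Nm X\wedge T_{2r},\qquad Y'=\Nm X\wedge T_r,\qquad s_0=2n-1+D(r,r).
\]
Condition (3) holds by Lemma \ref{lem:retract}. Condition (2) holds by
Proposition \ref{prop:tower} in coweight $n$. The map $S^{0,0}\to Y$ factors
through $\Nm X\wedge T_{3r}$. Hence Proposition \ref{prop:tower} in coweight
$n-1$ gives condition (1) whenever $s\ge s_0+D(2r,r)$. Finally,
\[
s_0+D(2r,r)=2n-1+4r(n+4r-1)\le 6n^2+50n+89\le 6(n+5)^2.\qedhere
\]
\end{proof}

\subsection{Coweights up to $7$}

\begin{lem}\label{lem:low}
The map $\theta$ splits if $0\le c\le 2$ and $s=2c+17$. It also splits if
$(s,c)=(19,5)$.
\end{lem}

\begin{proof}
For $0\le c\le 2$, apply Lemma \ref{lem:criterion} with $Y=Y'=Y_3$ and
$s_0=2c+6$. Condition (1) follows from Proposition \ref{prop:gaps} for the
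gaps $17,9,5,3$. The degree $(s_0+1,c+1)$ has excess $5$, so Corollary
\ref{cor:gaps} gives condition (2). The non-zero classes in stems $1$, $2$
and $3$ have Adams filtration at most $3$, so Lemma \ref{lem:minimal} gives
condition (3).

For $c=5$, take $Y=Y'=Y_2$ and $s_0=15$, and use the gaps $9,5,3$. The degree
$(16,6)$ has excess $4$, and the non-zero class in $\picl_6$ has Adams
filtration $2$. The three conditions follow in the same way.
\end{proof}

\begin{lem}\label{lem:six}
The map $\theta$ splits if $(s,c)=(25,6)$.
\end{lem}

\begin{proof}
Let $\alpha$ be the element of order $2$ in $\picl_7\cong\Z/16$. It has Adams
filtration $4$. It suffices to show that $\theta(\alpha)$ is not divisible by
$16$. Indeed, there is then a homomorphism $G_{25,6}\to\Z/16$ that is
non-zero on $\theta(\alpha)$, and its composite with $\theta$ is an
isomorphism.

Suppose that $\theta(\alpha)=16y$. The group $\picl_7\Phi\bB=\picl_7H$ is
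zero, and $\piC_{25,6}\bB$ is zero by Lemma \ref{lem:gaps}. So
$G_{25,6}(\bB)$ is zero, and $y$ lifts to $G_{25,6}(\ol\bB)$. The class
$\eta$ has excess $1$, so it also lifts to $\ol\bB$. Therefore
\[
16\rho y=\rho^5\eta^4y
\]
lifts to $G_{24,6}(\ol\bB{}^5)$.

It follows that $\theta(\alpha)$ maps to zero in $G_{24,6}(Y_4)$. By
\eqref{eq:isotropy}, the image of $\alpha$ in $\picl_7\Phi Y_4$ comes from
$\piC_{25,7}Y_4$. Since $25>14+8$, Corollary \ref{cor:gaps} shows that this
image is zero. This contradicts the Adams filtration of $\alpha$.
\end{proof}

\begin{lem}\label{lem:seven}
The map $\theta$ splits if $(s,c)=(25,7)$.
\end{lem}

\begin{proof}
The group $\picl_8$ is elementary abelian. So it suffices to show that
$\theta(\alpha)$ is not divisible by $2$ for any non-zero $\alpha$ in
$\picl_8$. For each such $\alpha$, the product $\eta_{\cl}\alpha$ is non-zero
and has Adams filtration at most $4$.

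If $\theta(\alpha)=2y$, then $\theta(\eta_{\cl}\alpha)=2\eta_{\cl}y=0$ in
$G_{26,8}$. Hence $\eta_{\cl}\alpha$ lies in $\Phi(\piC_{27,9})$. But Theorem
\ref{thm:mahowald}(1) gives $|R(\eta_{\cl}\alpha)|\le 26$.
\end{proof}

This completes the proof of Theorem \ref{thm:theta}.

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Suppose first that $c\ge 1$. The map $\Phi\colon\piC_{s,c}\to\picl_c$ is zero
in both of the stated ranges. For $s\ge 6(c+6)^2$, this follows from Theorem
\ref{thm:mahowald}(2). For $c\le 7$ and $s\ge 25$, it follows from Theorem
\ref{thm:mahowald}(1), because the non-zero classes in stems $1$ through $7$
have Adams filtration at most $4$.

Thus $\piC_{s,c}$ is $\rho$-power torsion. By Theorem \ref{thm:theta}, the
sequence \eqref{eq:isotropy} reduces to a split short exact sequence
\[
0\to\picl_{c+1}\xrightarrow{\theta}G_{s,c}\to\piC_{s,c}\to 0.
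\]
This gives the first isomorphism. The second follows from Corollary
\ref{cor:motivic}.

Now let $c=0$. The image of $\Phi\colon\piC_{s,0}\to\Z_2$ contains
$\Phi(\eta^s)=\pm2^s$, so it is isomorphic to $\Z_2$. The kernel is the
finite group $G_{s,0}/\theta(\picl_1)$. Theorem \ref{thm:theta} and Corollary
\ref{cor:motivic} apply as before.
\end{proof}

\begin{rmk}
Theorem \ref{thm:split} omits coweight $-1$, where $\theta$ is not injective
for $s>0$. There \eqref{eq:isotropy} shows that $\piC_{s,-1}$ is the quotient
of the finite group $G_{s,-1}$ by the cyclic subgroup generated by
$\theta(1)$. Theorem \ref{thm:three-cell} does cover this coweight.
\end{rmk}

\end{document}
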